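# Ferromagnetic-spin glass transition in the high-dimensional random-bond Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of the nearest-neighbor $\pm J$ Ising model are analyzed rigorously in the limit of large dimension $d$, uniformly in the system size. The ferromagnetic-spin glass transition is shown to occur at the concentration $p_c=\frac12-(1+o(1))/\sqrt{8d}$ of antiferromagnetic bonds. Matching upper and lower bounds on the magnetization give the exponents $\beta=3/4$, $\gamma=1$ and $\delta=7/3$. In the same limit bond percolation has $\beta=1$, so the two transitions belong to different universality classes. The limit $d\to\infty$ is taken before the magnetic field is removed.

**Keywords (PACS codes):** Spin glasses and other random models (75.10.Nr).

## Introduction

In a magnet with competing interactions, a small excess of ferromagnetic bonds may or may not suffice to magnetize the ground state. Locating the threshold is hard, because the competing state is a spin glass.

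In this work, the threshold and its magnetic exponents are determined for hypercubic lattices of large dimension. For $d=4$, Hartmann [1] estimated $p_c=0.28(1)$, $\nu=1.0(1)$ and $\beta=0.4(1)$ from systems of up to $6^4$ spins, and concluded that the transition differs from percolation. Here exact high-dimensional counterparts of his statements on $p_c$, $\beta$ and percolation are proved.

The model has $N=L^d$ spins $\sigma_i=\pm1$ on a periodic lattice with $L\ge3$ and coordination number $z=2d$. Its Hamiltonian is
$$H=-\sum_{\langle i,j\rangle}J_{ij}\sigma_i\sigma_j-\sqrt z\,h\sum_i\sigma_i .$$
The bonds are independent, with $J_{ij}=-1$ with probability $p$ and $J_{ij}=1$ otherwise. The notation
$$1-2p=\lambda/\sqrt z,\qquad \epsilon=\lambda-1,\qquad M=N^{-1}\sum_i\sigma_i,\qquad E^\pm(\lambda,h)=-\frac{\mathbb E\min H}{N\sqrt z}$$
is used. All limits refer to $d\to\infty$ with arbitrary $L=L(d)$. The letters $c,C$ denote positive absolute constants.

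In earlier work, ferromagnetic order was proved for small $p$ by contour arguments [2]. Gauge symmetry [3] and information percolation [4] exclude it for $\lambda\le1$. For the Sherrington-Kirkpatrick (SK) model, Toulouse [5] predicted a vertical phase boundary at $\lambda=1$, and the $h^{10/3}$ term of the free energy [6] suggests $\beta=3/4$. Pei [7] proved the underlying susceptibility identity, the $h^{10/3}$ law and a fifth-order large-deviation law for the SK free energy. For unbiased bonds, the lattice free energy is known to converge to that of the SK model [8,9]. These results do not cover the biased lattice model, in which the magnetization may vary in space and the ferromagnetic interaction is not positive definite.

The paper proceeds as follows. First, a local algorithm is constructed which produces magnetized states of low energy. Then a matching bound is proved for all states, and the magnetization is deduced. A summary closes the paper.

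## Algorithm

It is convenient to work with
$$K_{\lambda,h}(\sigma)=\sum_{\langle i,j\rangle}\Big(\frac{g_{ij}}{\sqrt z}+\frac\lambda z\Big)\sigma_i\sigma_j+h\sum_i\sigma_i,\qquad E(\lambda,h)=\frac{\mathbb E\max K_{\lambda,h}}N,$$
where the $g_{ij}$ are independent standard Gaussians.

Lindeberg's method [10] relates the two models. Replacing the maximum by a free energy at inverse temperature $b$ costs at most $N\ln2/b$. Exchanging a coupling for one with the same mean then costs at most $Cb$ times the difference of the variances, plus $Cb^2$ times the sum of the third absolute central moments. With $b=z^{1/6}$ one finds, for bounded $\lambda$ and all $h$,
$$E^\pm(\lambda,h)=E(\lambda,h)+O(z^{-1/6}).\tag1$$

### The Parisi solution

For a nonnegative, nondecreasing, integrable function $\zeta$ on $[0,1)$, let
$$\Phi_t+\tfrac12(\Phi_{xx}+\zeta\Phi_x^2)=0,\quad\Phi(1,x)=|x|,\qquad \mathcal P(\zeta)=\Phi(0,0)-\tfrac12\int_0^1t\zeta(t)\,dt .$$
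The SK ground-state energy per spin is $-E_0$, where $E_0=\min\mathcal P$ [11]. From now on $\zeta$ is the minimizer. With a Brownian motion $B$, set
$$dX_t=\zeta(t)\Phi_x(t,X_t)\,dt+dB_t,\quad X_0=0,\qquad Y_t=\Phi_x(t,X_t),\quad a_t=\Phi_{xx}(t,X_t).$$

The following facts are taken from Chen [12] (Theorem 1.3 and Section 3):

- The function $\zeta$ is smooth and strictly increasing, with $\zeta(0)=0$.
- For all $t<1$, $\mathbb EY_t^2=t$. For $0<t<1$, $X_t$ has a smooth positive density.
- The function $\Phi$ is even and 1-Lipschitz in $x$. It has $\Phi_{xx}>0$, and $\Phi_{xxx}\le0$ for $x>0$. Its $x$-derivatives are bounded and continuous for $t\le T<1$.

Itô's formula gives
$$dY=a\,dB,\qquad da=-\zeta a^2dt+\Phi_{xxx}\,dB.\tag2$$

**Lemma 1.**

(a) $\mathbb Ea_t^2=1$ and $\mathbb Ea_t=\int_t^1\zeta$. In particular, $\Phi_{xx}(0,0)=1$.

(b) For small $t$, $ct\le\zeta(t)\le Ct$. Moreover, $X_t-B_t=O(t^{5/2})$ in every $L^r$, $r<\infty$, and $\mathbb E\Phi_x(t,B_t)^2=t+O(t^3)$.

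(c) If the diffusion is started at time $q$ from any Gaussian law, then
$$\int_q^1\mathbb Ea_t\,dt=\mathbb E[\Phi(q,X_q)-X_qY_q]-\tfrac12\int_q^1\zeta\,\mathbb EY_t^2\,dt .$$

(d) For $j=1,2$, the function $G(q,x)=\mathbb E[a_t^j\mid X_q=x]$ is even in $x$. Its first six $x$-derivatives are bounded uniformly in $q\le1/4$ and $t\in[q,1)$.

*Proof.* (a) Differentiating $\mathbb EY_t^2=t$ gives $\mathbb Ea_t^2=1$. By (2), $\frac d{dt}\mathbb Ea_t=-\zeta$, so it remains to show that $\mathbb Ea_t\to0$ as $t\to1$.

The drift points away from the origin. Thus $|X_1|$ stochastically dominates $|B_1|$ and is nonzero almost surely. Since $\Phi_{xx}$ decreases in $|x|$ and $\Phi_x\to\operatorname{sign}x$, one has $\Phi_{xx}\to0$ locally uniformly in $x\ne0$. Hence $a_t\to0$ almost surely, and also in mean because $\mathbb Ea_t^2=1$.

(b) Differentiating $\mathbb Ea_t^2=1$ gives $2\zeta\,\mathbb Ea_t^3=\mathbb E\Phi_{xxx}(t,X_t)^2$. Therefore $\zeta(t)/t\to\Phi_{xxxx}(0,0)^2/2$ as $t\to0$.

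The function $w=-\Phi_{xxx}$ is nonnegative for $x>0$, vanishes at $x=0$, and solves
$$w_t+\tfrac12w_{xx}+\zeta\Phi_xw_x+3\zeta\Phi_{xx}w=0 .$$
It is not identically zero at any time, because $\Phi_x$ is bounded and strictly increasing. Hopf's boundary lemma gives $w_x(0,0)>0$, which proves the bounds on $\zeta$. The drift is thus $O(t|X_t|)$, and the other two claims follow.

(c) The process $XY-\Phi(t,X)$ has drift $a+\zeta Y^2/2$. By convexity and $\Phi\ge|x|$ it lies in $[-\Phi(t,0),0]$, so it tends to zero as $t\to1$.

(d) Evenness follows from symmetry. For $t\le1/2$, the bounds follow by differentiating the backward Kolmogorov equation, whose drift and terminal data have bounded derivatives.

Let $t>1/2$. By comparison of one-dimensional diffusions, $G(1/2,x)$ decreases in $|x|$. Also $\mathbb EG(1/2,X_{1/2})\le1$ by (a). Thus $G(1/2,\cdot)$ has integral at most $C$ over $[-1,1]$ and is at most $C$ elsewhere. The transition density from time $3/8$ to $1/2$ is bounded, so $G(3/8,\cdot)\le C$. Interior parabolic estimates finish the proof. ∎

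### Message passing on the lattice

The next lemma adapts the tree analysis of Ref. [13] to the hypercubic lattice.

Let $f_\ell:\mathbb R^{\ell+1}\to\mathbb R$, $0\le\ell\le n$, be continuous functions of at most linear growth. Define a centered Gaussian vector $(Z_0,\dots,Z_{n+1})$ recursively. The variable $Z_0$ is standard and independent of the others, and
$$F_\ell=f_\ell(Z_0,\dots,Z_\ell),\qquad\mathbb EZ_{\ell+1}Z_{\ell'+1}=\mathbb EF_\ell F_{\ell'} .$$
The linear map $W:F_\ell\mapsto Z_{\ell+1}$ is then an $L^2$ isometry.

**Lemma 2.** If $|f_n|\le1$ and $m=\mathbb EF_n$, then
$$\liminf E(\lambda,h)\ge\mathbb E[F_n\,WF_n]+\tfrac12\lambda m^2+hm .$$

*Proof.* By approximation, the $f_\ell$ may be assumed bounded and smooth, with bounded derivatives.

Retain each bond with probability $k/z$. Replace $g_{ij}/\sqrt z$ by $g_{ij}/\sqrt k$ on retained bonds and by zero elsewhere. The term $\lambda/z$ is kept on all bonds. By Lindeberg's method, this changes $E$ by $O(k^{-1/6})$.

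At most $z^{r-1}$ walks of length $r$ join two given sites, which may coincide. Hence, for fixed $k$, the retained graph converges locally to a Galton-Watson tree with Poisson($k$) offspring. The neighborhoods of the two ends of an unretained bond converge to independent trees.

Give each site an independent standard Gaussian $u_i^0=u^0_{i\to j}$, and iterate over retained bonds:
$$u^{\ell+1}_{i\to j}=k^{-1/2}\sum_{v\sim i,\ v\ne j}g_{iv}\,f_\ell(u^0_{v\to i},\dots,u^\ell_{v\to i}).$$
Define $u_i^{\ell+1}$ by the same sum without the restriction $v\ne j$. Finally, draw the spins independently with means $f_n(u_i)$.

On the tree, a message vector is Gaussian given the incoming messages. By induction and the law of large numbers, it converges in law to $Z$ as $k\to\infty$. The ferromagnetic and field terms therefore contribute $\lambda m^2/2+hm$ per spin.

For a retained bond, $g_{ij}$, $u_{i\to j}$ and $u_{j\to i}$ are independent, and
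$$u_i^{\ell+1}=u^{\ell+1}_{i\to j}+k^{-1/2}g_{ij}f_\ell(u_{j\to i}).$$
Expanding in $g_{ij}/\sqrt k$ shows that the random term per spin is
$$\tfrac12\sqrt k\;\mathbb E[g_{ij}f_n(u_i)f_n(u_j)]\ \longrightarrow\ \sum_{\ell<n}\mathbb E[\partial_{\ell+1}f_n]\;\mathbb E[F_\ell F_n].$$
By Gaussian integration by parts, this equals $\mathbb E[F_nZ_{n+1}]$. ∎

The functions $f_\ell$ are chosen in two stages, as in Sellke's algorithm [14]: a fixed-point iteration followed by incremental message passing [15]. Here only the zero-field Parisi solution is used, and the resulting error is estimated.

**Proposition 1.** For every sufficiently small $q>0$ there is an $m\in[cq^{3/2},Cq^{3/2}]$ such that, for all $\lambda,h$,
$$\liminf E(\lambda,h)\ge E_0+\tfrac12\epsilon m^2+hm-Cm^{10/3}.\tag3$$

*Proof. First stage.* Let $C_1=\sup_{t\le1/2,\,x}|\Phi_{xxxx}|$ and $\eta=2C_1q^{3/2}$. For a standard Gaussian $g$, put
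$$f(g)=\Phi_x(q,\eta+sg),\qquad m=\mathbb Ef .$$
At $s^2=q$, Lemma 1(b) gives $\mathbb Ef^2=q+O(q^3)$. The derivative of $\mathbb Ef^2$ with respect to $s^2$ is $1+O(q)$ for $s^2\le2q$. One can therefore choose $s^2=q+O(q^3)$ such that $\mathbb Ef^2=q$. Also $\eta/2\le m\le2\eta$.

Let $c_j$ be the coefficients of $f$ in normalized Hermite polynomials. For small $q$,
$$\sum_j(j-1)c_j^2\le-m^2+\tfrac12\mathbb E(f'')^2\le-m^2+C_1^2q^3\le0 .$$
The convex function $\psi(r)=\sum_jc_j^2r^j/q$ thus has $\psi(0)>0$, $\psi(1)=1$ and $\psi'(1)\le1$. Hence $\psi(r)>r$ on $[0,1)$.

Set $F_0=\sqrt q$ and $F_\ell=f(Z_\ell/\sqrt q)$ for $1\le\ell\le n$. The correlations $r_\ell=\mathbb EZ_\ell Z_{\ell+1}/q$ satisfy $r_1>0$ and $r_{\ell+1}=\psi(r_\ell)$, so they tend to one. Consequently $\mathbb E[F_nWF_n]\to\sqrt q\,\mathbb E[gf(g)]$.

*Second stage.* Divide $[q,T]$, $T<1$, into steps $t_\ell$ of length $\tau$. Start with $x_0=\eta+sZ_n/\sqrt q$ and $\xi_0=Z_0$. Append the functions $\Delta_\ell$ defined by
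$$\Delta_\ell=\sqrt\tau\,\Phi_{xx}(t_\ell,x_\ell)\xi_\ell,\qquad \xi_{\ell+1}=\frac{W\Delta_\ell}{\|\Delta_\ell\|_2},$$
$$x_{\ell+1}=x_\ell+\tau\zeta(t_\ell)\Phi_x(t_\ell,x_\ell)+\sqrt\tau\,\xi_\ell .$$
By induction, $\Delta_\ell$ is orthogonal to all earlier functions. Since $W$ is an isometry, the $\xi_\ell$ are independent standard Gaussians, independent of the first stage. For $F=F_n+\sum_\ell\Delta_\ell$ this gives $\mathbb EF=m$ and
$$\mathbb E[F\,WF]=\mathbb E[F_nWF_n]+\sum_{\ell\ge1}\|\Delta_{\ell-1}\|_2\,\sqrt\tau\,\mathbb E\Phi_{xx}(t_\ell,x_\ell).$$

The $x_\ell$ form the Euler scheme for the diffusion $\tilde X$ started from $\tilde X_q=\eta+sg$. By (2), $F$ approximates $\tilde Y_T\in[-1,1]$ in $L^2$ as $\tau\to0$. Truncating $F$ to $[-1,1]$ therefore has a vanishing effect. Let $n\to\infty$, $\tau\to0$ and $T\to1$. Lemma 2 yields $\liminf E\ge A+\lambda m^2/2+hm$, where
$$A=\sqrt q\,\mathbb E[gf(g)]+\int_q^1\|\tilde a_t\|_2\;\mathbb E\tilde a_t\,dt .$$

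*Evaluation.* By Lemma 1(b), the second and fourth moments of $\tilde X_q$ and $X_q$ differ by $O(q^3)$. Their sixth moments are $O(q^3)$. Taylor expansion and Lemma 1(a,d) give, uniformly in $t<1$,
$$D_t:=\mathbb E\tilde a_t^2-1=O(q^3),\qquad\mathbb E\tilde a_t=\int_t^1\zeta+O(q^3).$$
It follows that
$$\|\tilde a_t\|_2\,\mathbb E\tilde a_t=\mathbb E\tilde a_t+\tfrac12D_t\int_t^1\zeta+O(q^6).$$
Now use Lemma 1(c) with $\mathbb E\tilde Y_t^2=t+\int_q^tD$. The terms linear in $D$ cancel by Fubini's theorem. With $\phi(s)=\mathbb E\Phi(q,\eta+sg)$, so that $\phi'(s)=\mathbb E[gf(g)]$, the result is
$$A=\phi(s)+(\sqrt q-s)\phi'(s)-\eta m-\tfrac12\int_q^1t\zeta\,dt+O(q^6).$$

Since $(\sqrt q-s)^2=O(q^5)$, the first two terms equal $\phi(\sqrt q)+O(q^5)$. Itô's formula and Lemma 1(a,b) give
$$\phi(\sqrt q)=\Phi(0,\eta)-\tfrac12\int_0^q\zeta\,\mathbb E\Phi_x(t,\eta+B_t)^2dt=\Phi(0,0)+\tfrac12\eta^2-\tfrac12\int_0^qt\zeta\,dt+O(q^5).$$
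Thus $A=E_0+\eta^2/2-\eta m+O(q^5)\ge E_0-m^2/2-Cq^5$, which proves (3). ∎

Letting $q\to0$ in (3) shows in particular that $\liminf E(\lambda,h)\ge E_0$.

## Results

For a quantity $A$ depending on $d$, write $A\asymp B$ if $cB\le\liminf A\le\limsup A\le CB$. Let $\epsilon_+=\max(\epsilon,0)$.

**Theorem.** Let $0<\lambda\le2$. The following statements hold for the $\pm J$ model, for any rule of choosing among degenerate ground states.

(i) The energy satisfies $E^\pm(\lambda,0)-E_0\asymp\epsilon_+^{5/2}$.

(ii) At $h=0$,
$$\frac2{Nz}\sum_{\langle i,j\rangle}\mathbb E\,\sigma_i\sigma_j\asymp\epsilon_+^{3/2},\qquad\limsup\mathbb E|M|\le C\epsilon_+^{3/4}.$$

(iii) For $0<h\le1$, one has $\mathbb EM\asymp m_0$, where $m_0$ is the positive root of
$$h+\epsilon m_0=m_0^{7/3}.\tag4$$

(iv) If $\lambda>1$ and $d$ is sufficiently large, then $\mathbb EM\ge c\epsilon^{3/4}$ for all $h\ge d^{-1/7}$.

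### Ground-state energy

The upper bound rests on the following idea. At $h=0$ the energy is gauge invariant, and after averaging over gauges the biased disorder has small entropy relative to the unbiased one. The gain in energy is therefore limited by the large deviations of the unbiased model.

These are controlled by the next lemma. Its case $n=0$, and the use of the Brascamp-Lieb inequality with two replicas, are due to Aronow, Lopatto, Marinari and Parisi [9]. The extension to $n>0$ needs a second inequality.

**Lemma 3.** Let $\mathcal Z=\sum_\sigma\exp\sum_A\omega_A\sigma_A$, where $A$ runs over sites and pairs of sites, and $\sigma_A=\prod_{i\in A}\sigma_i$. Let the $\omega_A$ be independent centered Gaussians with variances $v_A$. For $0\le n<1$, the function $n^{-1}\ln\mathbb E\mathcal Z^n$ is concave in $(v_A)$. For $n=0$ it is read as $\mathbb E\ln\mathcal Z$.

*Proof.* By continuity, assume that all $v_A>0$. Let $\mathbf E$ denote the average with the disorder weighted by $\mathcal Z^n$ and with replicas $\sigma^1,\sigma^2$ drawn from the Gibbs measure. Write $m_A=\langle\sigma_A\rangle$ and $C_{AB}=\langle\sigma_A\sigma_B\rangle-m_Am_B$. For a direction $(k_A)$, define
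$$Q=\sum k_Am_A^2,\qquad R_0=\mathbf EQ^2-(\mathbf EQ)^2,$$
$$R_1=\mathbf E\sum k_Ak_Bm_Am_BC_{AB},\qquad R_2=\mathbf E\sum k_Ak_BC_{AB}^2 .$$

Under a Gaussian average, $\partial/\partial v_A$ acts as $\frac12\partial^2/\partial\omega_A^2$. The first derivative of $n^{-1}\ln\mathbb E\mathcal Z^n$ in the direction $k$ is therefore $\frac12[\sum k_A-(1-n)\mathbf EQ]$. Using $\partial m_B/\partial\omega_A=C_{AB}$ and $\partial C_{AB}/\partial\omega_A=-2m_AC_{AB}$, one finds that the derivative of $\mathbf EQ$ is
$$R_2-2(1-n)R_1-\tfrac12n(1-n)R_0 .\tag5$$
It has to be shown that this is nonnegative.

Given $r\in\{1,2\}$ replicas, the density of $\omega$ is the Gaussian density multiplied by a constant times
$$\mathcal Z^{n-r}\exp\sum_{\alpha\le r}\sum_A\omega_A\sigma^\alpha_A .$$
This factor is log-concave. By the Brascamp-Lieb inequality [16], the conditional variance of a linear function $\Lambda$ of $\omega$ is at most its Gaussian variance $V_0(\Lambda)$.

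Let $y(\sigma)$ be the Gaussian covariance of $\Lambda$ with $\sum\omega_A\sigma_A$. Two integrations by parts give
$$\mathbf E\Lambda^2-\mathbf EV_0(\Lambda)=\mathbf E\Big[\Big(\sum_{\alpha\le r}y(\sigma^\alpha)-(r-n)\langle y\rangle\Big)^2-(r-n)\big(\langle y^2\rangle-\langle y\rangle^2\big)\Big].\tag6$$

First take $r=1$ and $\Lambda=\sum k_A\omega_A\sigma_A^1/v_A$. By gauge symmetry, its conditional mean does not depend on $\sigma^1$. This mean equals $\sum k_A-(1-n)\mathbf EQ$. Subtracting its square from (6) gives $(1-n)^2(R_0+R_1)\le(1-n)(R_1+R_2)$, that is,
$$(1-n)R_0\le R_2+nR_1 .$$

Next take $r=2$ and $\Lambda=\sum k_A\omega_A(\sigma_A^1-\sigma^2_A)/v_A$. The gauge transformation by $\sigma^1\sigma^2$ preserves the conditional law and reverses $\Lambda$, so the conditional mean is zero. Here $y(\sigma^1)+y(\sigma^2)=0$, and the right side of (6) is $2(2-n)^2R_1-2(2-n)R_2$. Hence
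$$(2-n)R_1\le R_2 .$$

By the first inequality, (5) is at least $(1-n/2)[R_2-(2-n)R_1]$. By the second, this is nonnegative. ∎

**Lemma 4.** For all sufficiently small $\theta>0$, and for all $h$,
$$\limsup\frac1{N\theta}\ln\mathbb Ee^{\theta\max K_{0,0}}\le E_0+C\theta^5,\qquad\limsup E(0,h)\le E_0+Ch^2.\tag7$$

*Proof.* Apply Lemma 3 at inverse temperature $b$ with $n=\theta/b$, and let $b\to\infty$. Averaging the variances over all permutations of the sites can then only increase the first expression in (7). The averaged variances are $1/(N-1)$ for every pair, so they define an SK model.

For that model, Guerra's bound extends to $(Nn)^{-1}\ln\mathbb E\mathcal Z^n$, provided the distribution function in the Parisi functional is at least $n$ [17]. In the limit $b\to\infty$ it gives the upper bound $\mathcal P(\zeta')$ for every admissible $\zeta'\ge\theta$.

Take $\zeta'=\max(\zeta,\theta)$ and define $t_1$ by $\zeta(t_1)=\theta$. Lemma 1(b) gives $t_1\le C\theta$. The two solutions of the Parisi equation agree for $t\ge t_1$. By the Cole-Hopf formula, the new value at $(0,0)$ is $\theta^{-1}\ln\mathbb Ee^{\theta\Phi(t_1,B_{t_1})}$. Itô's formula and $\ln(1+x)\le x$ yield
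$$\mathcal P(\zeta')-E_0\le\frac12\int_0^{t_1}(\theta-\zeta)\Big(\mathbb E\big[\Phi_x(t,B_t)^2e^{\theta[\Phi(t,B_t)-\Phi(0,0)]}\big]-t\Big)dt .$$
The last factor is $O(\theta^3)$. This follows from Lemma 1(b), the Lipschitz property, and $\Phi(t,x)-\Phi(0,0)=O(t+x^2)$. The first bound follows.

For the second, a random gauge transformation gives the fields independent random signs. By Jensen's inequality, replacing them by Gaussians of variance $v=\pi h^2/2$ increases the expected maximum. Lemma 3 with $n=0$ and Guerra's bound then give the upper bound
$$E_0+\mathbb E\Phi(0,\sqrt v\,g)-\Phi(0,0)\le E_0+v/2. \qquad ∎$$

For the magnetization, a bias that varies in space will also be needed. For a set $U$ of sites, let $K^U$ be $K_{\lambda,0}$ with $\lambda$ replaced by $1$ on all bonds not contained in $U$.

**Proposition 2.** For $0\le\lambda\le1$, $\limsup E(\lambda,0)\le E_0$. For $1\le\lambda\le4$ and small fixed $\theta>0$, uniformly in $U$,
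$$\frac{\mathbb E\max K^U}N\le E_0+C\theta^5+\frac{C\epsilon^3}\theta\frac{|U|}N+o(1).\tag8$$

*Proof.* Consider bonds $g_e+\sqrt{s_e}$ with $0\le s_e\le\lambda^2/z$. Average their law over all gauge transformations, and let $S$ be the entropy of this law relative to the unbiased one. The averaging does not change the law of the maximum. The entropy inequality therefore bounds the expected maximum by
$$\theta^{-1}\big(S+\ln\mathbb Ee^{\theta\max K_{0,0}}\big).\tag9$$

Explicitly,
$$S=\mathbb E\ln\Big[2^{-N}\sum_\sigma\exp\sum_{e=\langle i,j\rangle}\big((\sqrt{s_e}\,g_e+s_e)\sigma_i\sigma_j-s_e/2\big)\Big].$$
This is a free energy on the Nishimori line. Integration by parts and the identity $\mathbb E\langle\sigma_i\sigma_j\rangle=\mathbb E\langle\sigma_i\sigma_j\rangle^2$ [3] give
$$\partial S/\partial s_e=\tfrac12\mathbb E\langle\sigma_i\sigma_j\rangle^2 .$$

By the information-percolation theorem [4], $\mathbb E\langle\sigma_i\sigma_j\rangle^2$ is at most the probability that $i$ and $j$ are connected, when each bond $e$ is independently open with probability $\mathbb E\tanh^2(s_e+\sqrt{s_e}\,g)$. This bond probability equals $e^{-s_e/2}\mathbb E[\tanh(\sqrt{s_e}g)\sinh(\sqrt{s_e}g)]\le s_e\le\lambda^2/z$.

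For fixed $r$, a connection of length at most $2r$ has probability $O(1/z)$. A longer shortest connection contains disjoint open paths of length $r$ starting at $i$ and at $j$. Apply the van den Berg-Kesten inequality, dominate each cluster by a branching process, and let $r\to\infty$. The connection probability is then at most $P_\infty^2+o(1)$, where $P_\infty$ is the largest root of
$$P_\infty=1-e^{-\lambda^2P_\infty}.\tag{10}$$
It satisfies $P_\infty\le2(\lambda^2-1)_+$.

Raising all $s_e$ from $0$ to at most $1/z$ therefore contributes $o(N)$ to $S$. Raising them further to $\lambda^2/z$ on the at most $z|U|/2$ bonds inside $U$ contributes at most $C\epsilon^3|U|+o(N)$. Now (7) and (9) give (8). For $\lambda\le1$, let $\theta\to0$. ∎

*Proof of (i).* For $\epsilon>0$, take $q=c\sqrt\epsilon$ in (3). In (8), take $\theta=c\sqrt\epsilon$ and let $U$ be the whole lattice. Together with the case $\lambda\le1$, this gives
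$$E(\lambda,0)-E_0\asymp\epsilon_+^{5/2}\qquad(0\le\lambda\le4).\tag{11}$$
Equation (1) transfers the result to the $\pm J$ model. ∎

The limiting energy is thus singular at $\lambda=1$, which identifies the critical concentration.

### Magnetization

*Proof of (ii) and of the upper bound in (iii).* Add $(t/z)\sum_{\langle i,j\rangle}\sigma_i\sigma_j$ to $-H/\sqrt z$. As in (1), the expected maximum per spin becomes $E(\lambda+t,0)+o(1)$. By convexity, half the bond average in (ii) lies between the left and right difference quotients in $t$. For $\epsilon>0$, use (11) with $t=\pm\epsilon$. For $\epsilon\le0$, let $t\to0$ after $d\to\infty$. This proves the first claim.

For $0<\alpha\le1/2$ one has $K_{\lambda,h}=(1-\alpha)K_{\lambda/(1-\alpha),0}+\alpha K_{0,h/\alpha}$. Equations (7) and (11) imply
$$\limsup E(\lambda,h)\le E_0+C(\epsilon+\alpha)_+^{5/2}+Ch^2/\alpha .\tag{12}$$
By convexity in the field, for every $h_1>0$,
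$$\frac{E^\pm(\lambda,h)-E^\pm(\lambda,0)}h\le\mathbb EM\le\frac{E^\pm(\lambda,h+h_1)-E^\pm(\lambda,h)}{h_1}.\tag{13}$$
At $h=0$ the right inequality holds for $\mathbb E|M|$, since ground states come in opposite pairs.

Take $h_1=\max(h,\epsilon_+^{7/4})$ and $\alpha=h_1^{4/7}/2$. Then (12) and (13) give the upper bound $Ch_1^{3/7}$. If $h=\epsilon_+=0$, let $h_1\to0$ instead. For $\epsilon<0$ and $h>0$, the choice $\alpha=|\epsilon|/2$ also gives the bound $Ch/|\epsilon|$.

These are the required bounds. Indeed, $m_0$ is comparable to $\epsilon^{3/4}+h^{3/7}$ for $\epsilon\ge0$, and to $\min(h^{3/7},h/|\epsilon|)$ for $\epsilon<0$. ∎

The lower bound in very small fields does not follow from the energy bounds alone. The order could point in different directions in different regions, or be concentrated on a small part of the lattice. Both possibilities are treated next.

*Proof of (iv).* Let $\sigma$ be a maximizer of $K_{\lambda,0}$, regarded as a random configuration. A local magnetization is defined by revealing a few spins [18].

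Reveal up to $R=\lceil N/\sqrt z\rceil$ independently and uniformly chosen spins. The conditional entropy of a further random spin decreases by at most $\ln2$ in total. At some step, the conditional mutual information $I$ of two random spins is therefore at most $\ln2/R$ on average. Pinsker's inequality gives $\mathrm{Cov}^2\le2I$. By the Cauchy-Schwarz inequality, there is a fixed set of at most $R$ sites whose spins $y$ satisfy
$$\frac1z\sum_{\langle i,j\rangle}\mathbb E\,|\mathrm{Cov}(\sigma_i,\sigma_j\mid y)|\le Nz^{-1/4}.\tag{14}$$
Put $m_i=\mathbb E[\sigma_i\mid y]$ and $\mu=N^{-1}\sum_i\mathbb E|m_i|$.

Consider any family of maxima $\Psi_y$ obtained by adding deterministic terms, depending on the label $y$, to $K_{0,0}$. Each $\Psi_y$ is a $\sqrt{N/2}$-Lipschitz function of the $g_{ij}$, and there are at most $2^R$ labels. Gaussian concentration gives
$$\mathbb E\max_y(\Psi_y-\mathbb E\Psi_y)\le CNz^{-1/4}.\tag{15}$$

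*Aligning the regions.* This step combines a symmetry of the disorder with concentration, as in Ref. [19]. Let $\kappa_i=\pm1$ be the sign of $m_i$, and take
$$\Psi_y=\max_{\sigma'}\Big[K_{0,0}(\sigma')+\frac\lambda z\sum_{\langle i,j\rangle}\kappa_i\kappa_j\sigma'_i\sigma'_j+h\sum_i\kappa_i\sigma'_i\Big].$$
For each fixed label, gauge symmetry gives $\mathbb E\Psi_y=NE(\lambda,h)$. Evaluate the bracket at $\sigma'=\sigma$ with the actual label. Using (14), (15) and $|m_im_j|\ge m_im_j$, one obtains
$$E(\lambda,h)\ge E(\lambda,0)+h\mu-Cz^{-1/4}.\tag{16}$$

*Excluding concentration on a small set.* Let $U=\{i:|m_i|>\epsilon^{3/4}\}$, so that $\mathbb E|U|\le N\mu\epsilon^{-3/4}$. Every bond not contained in $U$ has
$$|m_im_j|\le\epsilon^{3/4}(|m_i|+|m_j|).$$
By (14), it follows that
$$\mathbb E[K_{\lambda,0}(\sigma)-K^U(\sigma)]\le N\epsilon^{7/4}\mu+o(N).$$
Apply (15) to $\Psi_y=\max K^U$, and use (8) and (11). This gives
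$$c\epsilon^{5/2}\le C\theta^5+C\epsilon^{9/4}\mu/\theta+\epsilon^{7/4}\mu+o(1).$$
Choose $\theta$ to be a sufficiently small multiple of $\sqrt\epsilon$. Then $\liminf\mu\ge c\epsilon^{3/4}$.

Finally, (1), (13) and (16) give $\mathbb EM\ge\mu-Cz^{-1/6}/h$, which proves (iv). ∎

*Proof of the lower bound in (iii).* For $\epsilon\le0$, choose $m$ in (3) comparable to a small multiple of $m_0$. By (4), the right side of (3) is at least $E_0+hm/2$. Then (11) and (13) give $\liminf\mathbb EM\ge m/2$.

For $\epsilon>0$, choose $m$ comparable to a small multiple of $h^{3/7}$. The same equations give
$$\liminf\mathbb EM\ge ch^{3/7}-C\epsilon^{5/2}/h .$$
This suffices when $h$ exceeds a large constant times $\epsilon^{7/4}$. For smaller $h$, the bound (iv) applies. ∎

The exponents can now be read off from (4):

| Regime | Order of $M$ | Exponent |
|---|---|---|
| $\epsilon>0$, $h\to0$ | $\epsilon^{3/4}$ | $\beta=3/4$ |
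| $\epsilon<0$, $h\to0$ | $h/\lvert\epsilon\rvert$ | $\gamma=1$ |
| $\epsilon=0$ | $h^{3/7}$ | $\delta=7/3$ |

For bond percolation with probability $\lambda^2/z$, the order parameter in the same limit is $P_\infty$ of Eq. (10). It vanishes linearly at $\lambda=1$. The two transitions therefore have different order-parameter exponents.

## Summary

The zero-temperature ferromagnetic-spin glass transition of the hypercubic $\pm J$ model was treated in the limit of large dimension. A message-passing algorithm gave one bound on the ground-state energy. An entropy inequality, combined with the concavity of fractional moments in the bond variances, gave the matching bound.

The transition occurs at $p_c=\frac12-(1+o(1))/\sqrt{8d}$. Up to constant factors, the magnetization obeys the equation of state (4), with $\beta=3/4$, $\gamma=1$ and $\delta=7/3$. In this limit the transition is not in the universality class of percolation.

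The dimension is sent to infinity before $h\to0$, or jointly with it as in (iv). Long-range order at fixed $d$ and $h=0$ is not proved here, and neither $\nu$ nor the numerical values for $d=4$ are determined.
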